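\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\grad}{\operatorname{grad}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{On the K\"ahler-Ricci Solitons of Dancer and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Dancer and Wang for steady,
expanding and shrinking K\"ahler-Ricci solitons on bundles over products of
Fano K\"ahler-Einstein manifolds and over coadjoint orbits. One argument covers
all types and all blow-downs. After a radial change of variable, the K\"ahler
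form and the potential become $\eta+dd^c|z|^2$ and $\kappa|z|^2$, so that no
smoothness criterion or regularity theorem is needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

A {\em gradient K\"ahler-Ricci soliton} consists of a K\"ahler metric $g$ and a
function $u$, whose gradient is real holomorphic, such that
\[
{\rm Ric}(g)+{\rm Hess}(u)+\epsilon\, g=0 .
\]
After rescaling, $\epsilon$ is $0$, $1$ or $-1$, and the soliton is accordingly
{\em steady}, {\em expanding} or {\em shrinking}. It is {\em non-trivial} if
$g$ is not Einstein, and {\em complete} if both $g$ and $\grad u$ are complete.
Put $d^c=\frac{i}{2}(\bar\partial-\partial)$, so that
$dd^c=i\partial\bar\partial$. In terms of the K\"ahler form $\omega$ and its
Ricci form $\rho(\omega)$, the equation reads
\begin{equation}\label{KRS}
\rho(\omega)+dd^c u+\epsilon\,\omega=0 .
\end{equation}

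Explicit solutions of Calabi type \cite{Cal} were found by Koiso \cite{Ko}, Cao
\cite{Ca} and Feldman-Ilmanen-Knopf \cite{FIK}, among others. Dancer and Wang
\cite{DW} extended them to four families over a product of Fano
K\"ahler-Einstein manifolds: steady, expanding and shrinking solitons on vector
bundles, and compact shrinking solitons. They also obtained analogues over
coadjoint orbits. Their proof starts from a system of second order equations.
Smoothness at the ends comes from a criterion of Eschenburg and Wang together
with elliptic regularity. The soliton field is found by asymptotic expansion of
an integral in the compact case, and from the coefficients of a polynomial in
the noncompact shrinking case.

Parts of the theorem have more direct proofs by the momentum construction of
Koiso-Sakane \cite{KS} and Hwang-Singer \cite{HS}, and these are the works
closest to ours. Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman
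\cite[\S 2]{ACGT} had already obtained the compact family over products, taking
the compactification conditions as known. Yang \cite{Y} and Futaki-Wang
\cite{FW} treat line bundles, and Li \cite{Li} treats higher rank over a single
K\"ahler-Einstein factor. Sch\"afer \cite{Sc} treats steady solitons on bundles
whose curvature has constant eigenvalues. In the last four papers the solution
of a linear differential equation is expanded in closed form and the ends are
then examined in turn. In \cite{Y} and \cite{Li} the noncompact shrinking field
is again found from the signs of coefficients.

The purpose of this note is to prove the whole theorem by one short argument.
The metrics are those of \cite{DW}, and the ansatz is the momentum
construction; only the proof is different. There are three economies. The
soliton equation is read off from the volume form, without separating it into
components. Next, a radial map turns every solution into the pair
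$(\eta+dd^c|z|^2,\,\kappa|z|^2)$, where $\eta$ is a K\"ahler form on the base
and $\kappa$ is a constant. This single formula gives smoothness in every rank
and at either end, and it also gives the convergence to K\"ahler-Einstein
metrics. Finally, one convex function selects the soliton field in both
shrinking cases, and the solution never has to be expanded. The antecedents of
the last two devices are given in Remark \ref{credit}.

In \S 1 we solve (\ref{KRS}) on a $\C^*$-bundle, and in \S 2 we complete the
solution. These two sections use only calculus and the local formula for the
Ricci form. In \S 3 we substitute the data for a product and arrive at the main
result, Theorem \ref{main}, which comprises the existence theorems of
\cite[\S 3]{DW}. In \S 4 we recover the examples of \cite[\S 4]{DW} over
coadjoint orbits. (Section numbers refer to the arXiv version of \cite{DW}.)

\section{\bf The Soliton Equation on a $\C^*$-Bundle}

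Let $L$ be a Hermitian holomorphic line bundle over a compact connected complex
manifold $V$ of dimension $n$. On the complement $L^\times$ of the zero section
set
\[
t=\log|z|^2,\qquad \theta=d^ct,\qquad \gamma=d\theta .
\]
If $|z|^2=h|\zeta|^2$ in a local holomorphic trivialisation, then
$\theta=d\arg\zeta+d^c\log h$. So $\theta$ is pulled back from the unit circle
bundle by $z\mapsto z/|z|$, and $\gamma$ is pulled back from a form on $V$
representing $-2\pi c_1(L)$. We omit such pull-backs from the notation.

Fix an integer $m\geq1$, a number $b\in(0,\infty]$ and a closed real
$(1,1)$-form $\eta$ on $V$. We assume:

\smallskip
\begin{enumerate}
\item[(A)] {\em For $0<s<b$, the form $\eta_s=\eta+s\gamma$ is K\"ahler, with
Ricci form $m\gamma-\epsilon\eta$.}
\end{enumerate}
\smallskip

The volume forms $\eta_s^n$ all have the same Ricci form. The logarithms of
their ratios are therefore pluriharmonic, and hence constant. Thus
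$\eta_s^n=v(s)\mu$, where $\mu$ is a fixed volume form and $v$ is a polynomial
which is positive on $(0,b)$. For $\kappa\in\R$ put
\begin{equation}\label{W}
w(s)=e^{-\kappa s}v(s),\qquad
W(s)=\int_0^s(m+\epsilon x)\,w(x)\,dx,\qquad \phi=\frac{W}{w}.
\end{equation}
Suppose that $W>0$ on $(0,b)$, and let $T$ be a primitive of $1/\phi$ on this
interval. The equation $t=T(s)$ defines $s$ as a function on the open set
$U\subset L^\times$ where $t$ lies in the range of $T$. On $U$ we have
\begin{equation}\label{two}
ds=\phi\,dt,\qquad d\log W=(m+\epsilon s)\,dt .
\end{equation}

\begin{prop}\label{local}
The pair
\[
\omega=\eta+d(s\theta),\qquad u=\kappa s
\]
is a gradient K\"ahler-Ricci soliton on $U$, invariant under the circle action.
\end{prop}

\noindent{\bf Proof.} The closed form
$\omega=\eta_s+\phi\, i\partial t\wedge\bar\partial t$ is positive, and its
metric is
\begin{equation}\label{metric}
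g=\frac{ds^2}{2\phi}+2\phi\,\theta^2+\eta_s(\cdot,J\cdot).
\end{equation}
Hence $\grad s=2\,\partial/\partial t$. This is the generator of the dilations
$z\mapsto e^\tau z$, so it is real holomorphic. Since $v\phi=e^uW$, we have
\[
\omega^{n+1}=(n+1)\,e^{u}\,W\,\mu\wedge i\,d\log\zeta\wedge d\log\bar\zeta .
\]
Now $\mu$ has Ricci form $m\gamma-\epsilon\eta$, and
$d^c\log W=(m+\epsilon s)\theta$ by (\ref{two}). Therefore
\[
\rho(\omega)+dd^cu=m\gamma-\epsilon\eta-d\big((m+\epsilon s)\theta\big)
=-\epsilon\,\omega . \qquad\qed
\]

\section{\bf Smoothness and Completeness}

We say that $(L,\eta)$ {\em collapses with rank $m$} if there is a Hermitian
holomorphic vector bundle $E\to B$ of rank $m$ such that $V$ is the bundle
$\PP(E)$ of lines in $E$, $L$ is the tautological bundle with the induced
metric, and $\eta$ is pulled back from a K\"ahler form on $B$. Then
$L^\times=E\setminus B$. For $m=1$ this only says that $\eta$ is K\"ahler.
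Besides (A), we now assume:

\smallskip
\begin{enumerate}
\item[(B)] {\em $(L,\eta)$ collapses with rank $m$.}
\item[(C)] {\em Either $b=\infty$, or else $\epsilon=-1$, $b=m+l$, and
$(L^{-1},\eta_b)$ collapses with rank $l\geq 1$.}
\end{enumerate}
\smallskip

If $b=\infty$ we put $M=E$. Otherwise (C) supplies a second vector bundle
$\tilde E$, and $M$ is the compact manifold $E\cup\tilde E$, glued by the map
$z\mapsto z^{-1}$ from $L^\times$ to $(L^{-1})^\times$. Equivalently, $M$ is
$\PP(L\oplus\OO)$ with its two distinguished sections blown down to the bases
of $E$ and $\tilde E$.

When $\epsilon\geq0$, the function $W$ is positive for every $\kappa$. In the
shrinking case $\kappa$ has to be chosen.

\begin{lemma}\label{kappa}
Let $\epsilon=-1$. Let $\Lambda=\R$ if $b<\infty$, and $\Lambda=(0,\infty)$ if
$b=\infty$. There is a unique $\kappa\in\Lambda$ with $W(b)=0$, and for this
value $W>0$ on $(0,b)$.
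\end{lemma}

\noindent{\bf Proof.} The function
\[
Z(\kappa)=\int_0^b e^{\kappa(m-s)}v(s)\,ds
\]
is smooth and strictly convex on $\Lambda$. It tends to $+\infty$ at both ends
of $\Lambda$: at an infinite end because $0<m<b$, and at the end $\kappa=0$
because $\int_0^\infty v=\infty$. So $Z'(\kappa)=e^{\kappa m}W(b)$ has exactly
one zero. For this $\kappa$, the function $W$ increases from $0$ on $(0,m)$ and
decreases to $0$ on $(m,b)$. \qed

\begin{lemma}\label{radial}
Suppose that $W>0$ on $(0,b)$. Then $\psi=T-\log s$ is smooth on $[0,b)$, and
\[
F(z)=e^{\psi(|z|^2)/2}\,z
\]
is a diffeomorphism from $\{z\in E:|z|^2<b\}$ onto $U\cup B$ such that
\begin{equation}\label{gauss}
F^*s=|z|^2,\qquad F^*\omega=\eta+dd^c|z|^2 .
\end{equation}
The soliton extends smoothly over $B$, and its metric remains K\"ahler there.
\end{lemma}

\noindent{\bf Proof.} The kernel of $\eta$ is the tangent space to the fibres
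$\C\PP^{m-1}$ of $V\to B$, on which $\gamma$ is the Fubini-Study form. So the
power series of $v$, and hence of $w$, begins with $cs^{m-1}$ for some $c>0$.
By (\ref{W}), that of $W$ begins with $cs^m$. Thus $sT'=sw/W$ is analytic and
equal to $1$ at $s=0$, which shows that $\psi$ is smooth.

The map $F$ is therefore smooth. It preserves each ray, and
$\log|F(z)|^2=T(|z|^2)$ with $T'>0$. Along $B$, its differential is the
identity on $TB$ and a positive scalar on the fibres. So $F$ is a
diffeomorphism onto $U\cup B$, and $F^*s=|z|^2$. A map which preserves each ray
preserves $\eta$ and $\theta$. As $|z|^2\theta=d^c|z|^2$, we obtain
(\ref{gauss}).

The right-hand sides of (\ref{gauss}) are smooth on $E$, so $s$ and $\omega$
extend smoothly. Along $B$ the form $\eta+dd^c|z|^2$ is positive, being the sum
of $\eta$ on $TB$ and a flat K\"ahler form on the fibres. Since $dF$ is complex
linear there, $\omega$ is positive as well. The soliton equation and the
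formula for $\grad s$ persist by continuity. \qed

\begin{thm}\label{general}
Assume {\rm (A), (B)} and {\rm (C)}. If $\epsilon\geq0$, let $\kappa$ be any
negative number, and if $\epsilon=-1$, let $\kappa$ be given by Lemma
\ref{kappa}. Then $(g,u)$ is a complete gradient K\"ahler-Ricci soliton on $M$,
and ${\rm Hess}(u)=\kappa g$ in the directions normal to $B$. Moreover:
\begin{enumerate}
\item[a.] If $b=\infty$, $\epsilon\neq0$ and $\gamma>0$, then $g$ is
asymptotically conical.
\item[b.] If $\epsilon\geq0$ and we normalise $\psi(0)=0$, then as $\kappa\to0$
the metrics $F^*g$ converge smoothly on compact subsets of $E$ to a complete
K\"ahler-Einstein metric.
\item[c.] If $\kappa\neq0$, the soliton is non-trivial unless $M=\C^m$ and
$\kappa=-\epsilon$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof.} The value of the Hessian follows from (\ref{gauss}). The
field $\grad u$ generates dilations, so it is complete on $M$. We must show
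that $g$ is defined on all of $M$ and is complete.

Let $b<\infty$, and put $\tilde s=b-s$. Passing from $L$ to $L^{-1}$ replaces
$t,\theta$ by $\tilde t=-t$, $\tilde\theta=-\theta$. We have
\[
\omega=\eta_b+d(\tilde s\,\tilde\theta),\qquad d\tilde s=\phi\,d\tilde t,\qquad
\frac{dW}{d\tilde s}=(l-\tilde s)\,w,\qquad W|_{\tilde s=0}=0 .
\]
These are the relations used at $s=0$, with $l$ in place of $m$. So Lemma
\ref{radial} applies at both ends. In particular $T$ has range $\R$, and the
soliton is smooth on the compact manifold $M$.

Let $b=\infty$, so that $\kappa\neq0$. The operator $\frac{d}{ds}-\kappa$ is
invertible on polynomials and multiplies leading terms by $-\kappa$. Let $P$ be
the polynomial with $P'-\kappa P=(m+\epsilon s)v$. Then $W=e^{-\kappa s}P+C$
for a constant $C$, and either $\kappa<0$ or $C=W(\infty)=0$. In both cases
\begin{equation}\label{growth}
\phi=\frac{P}{v}+\frac{Ce^{\kappa s}}{v}=\lambda s+O(1)\quad (s\to\infty),
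\qquad \lambda=-\frac{\epsilon}{\kappa}.
\end{equation}
Hence $T=\int ds/\phi\to\infty$, and $U\cup B=E$. The function $\log(1+s)$ is
proper by (\ref{gauss}), and its gradient is bounded because
$|\grad s|^2=2\phi=O(s^2)$. So $g$ is complete.

(a) Here $\lambda>0$. Write $s=\lambda R^2/2$. Then (\ref{metric}) becomes
\[
g=\frac{\lambda s}{\phi}\,dR^2+R^2\Big(\frac{\phi}{\lambda s}\,\lambda^2\theta^2
+\frac{\lambda}{2}\,\gamma(\cdot,J\cdot)\Big)+\eta(\cdot,J\cdot).
\]
The error in (\ref{growth}) is a rational function plus a term which decays
exponentially with all its derivatives. So $g$ differs from the cone metric
$dR^2+R^2(\lambda^2\theta^2+\frac\lambda2\gamma(\cdot,J\cdot))$ by a tensor
whose $j$th covariant derivative on the cone is $O(R^{-2-j})$ for every
$j\geq0$.

(b) The functions $w/s^{m-1}$ and $W/s^m$ are analytic in $(s,\kappa)$,
positive for $s\geq0$, and equal at $s=0$. So $\psi$ and $F$ depend smoothly on
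$\kappa\in\R$. By (\ref{gauss}), the same is true of
\[
F^*g=(\eta+dd^c|z|^2)\big(\cdot\,,(F^*J)\,\cdot\big).
\]
At $\kappa=0$ we have $u=0$, so this metric is K\"ahler-Einstein for the
complex structure $F^*J$. Also $W$ is then a polynomial of degree at most
$\deg v+2$. Thus $\phi=O(s^2)$, and completeness follows as above.

(c) If $g$ is Einstein and $\kappa\neq0$, then
$dd^cs=\phi\gamma+\phi'\,ds\wedge\theta$ is a constant multiple of
$\omega=\eta+s\gamma+ds\wedge\theta$. Since $\phi=s+O(s^2)$ at $0$, this forces
$\phi=s$ and $\eta=0$. As $\phi$ vanishes at a finite endpoint, we get
$b=\infty$. Also $B$ is a point, so $M=\C^m$ and $v=cs^{m-1}$. Differentiating
$W=sw$ now gives $\kappa=-\epsilon$. \qed

\begin{rmk}\label{credit}
The function $\phi$ is the momentum profile of \cite{HS}, and up to
normalisation it is the function $\alpha$ of \cite{DW}. The function $Z$ is the
convex functional of Tian and Zhu \cite{TZ}, restricted to a line; for its
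noncompact version see Conlon-Deruelle-Sun \cite{CDS}. When $b<\infty$, Lemma
\ref{kappa} is the argument of \cite{ACGT}, who attribute it in essence to
Koiso. Fixing the symplectic form and moving the complex structure is the
viewpoint of Guillemin and Abreu in toric geometry (see \cite{Ab}). Global
symplectic coordinates on solitons on $\C^m$ were studied by Loi and Zedda
\cite{LZ}. For line bundles, the analyticity of $T-\log s$ is used in
\cite[\S 6]{FW}.
\end{rmk}

\section{\bf Products of K\"ahler-Einstein Manifolds}

For $1\leq i\leq r$, let $V_i$ be a Fano K\"ahler-Einstein manifold of complex
dimension $n_i$. Write $c_1(V_i)=p_ia_i$, where $p_i>0$ and
$a_i\in H^2(V_i;\Z)$ is indivisible. Scale the K\"ahler-Einstein form
$\omega_i$ so that $\rho(\omega_i)=p_i\omega_i$; then $[\omega_i]=2\pi a_i$. We
take $V_1=\C\PP^{m-1}$ with its Fubini-Study metric and $p_1=m$, allowing
$m=1$.

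Let $L$ be the line bundle over $V=V_1\times\cdots\times V_r$ with
$c_1(L)=\sum q_ia_i$, where $q_1=-1$. Thus $L=\OO(-1)\otimes L'$ for a line
bundle $L'$ over $B=V_2\times\cdots\times V_r$, and $L$ is the tautological
bundle of
\[
E=\C^m\otimes L'\longrightarrow B .
\]
The $\partial\bar\partial$-lemma on each factor gives a product Hermitian
metric on $L$, standard on $\OO(-1)$, with $\gamma=-\sum q_i\omega_i$.

Take $\eta=\sum c_i\omega_i$, with $c_1=0$ and $c_i>0$ for $i\geq2$. Then (B)
holds. Whenever $\eta_s=\sum(c_i-q_is)\omega_i$ is positive, its Ricci form is
$\sum p_i\omega_i$. So (A) amounts to the positivity of $\eta_s$ on $(0,b)$
together with
\begin{equation}\label{linear}
p_i+mq_i+\epsilon c_i=0\qquad(2\leq i\leq r),
\end{equation}
the equation for $i=1$ being automatic.

\medskip
\noindent{\bf\em Noncompact Solitons}

\medskip
Here we discard any of $V_2,\dots,V_r$ which is a point, and allow $r=1$.
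Suppose all $q_i$ are negative. Then $\gamma>0$, and we may take $b=\infty$.
For $\epsilon=\pm1$, equation (\ref{linear}) gives $c_i=-\epsilon(p_i+mq_i)$,
and we only need these numbers to be positive. For $\epsilon=0$ it says that
$p_i=-mq_i$, and the $c_i$ are free.

The parameters are effective. Indeed the soliton determines $B$ as the zero set
of $\grad u$, and $\kappa$ as the normal eigenvalue of ${\rm Hess}(u)$. It also
determines the numbers $p_i/c_i$, up to finite ambiguity, as the Ricci
eigenvalues of the induced metric on $B$. In the steady case a homothety
multiplies each $c_i$ by a constant and divides $\kappa$ by it. This leaves the
$r-1$ parameters $\kappa c_i$.

\medskip
\noindent{\bf\em Compact Solitons}

\medskip
Suppose that $V_r=\C\PP^{l-1}$ with its Fubini-Study metric, $p_r=l\geq1$ and
$q_r=1$. Take $\epsilon=-1$ and $b=m+l$. By (\ref{linear}),
\[
\eta=\sum(p_i+mq_i)\,\omega_i,\qquad \eta_b=\sum(p_i-lq_i)\,\omega_i .
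\]
The coefficients for $i=1$ and $i=r$ are $0$ and $b$ in the first sum, and $b$
and $0$ in the second. If all the others are positive, then (B) and (C) hold,
and $\eta_s>0$ on $(0,b)$ by linear interpolation. Equation (\ref{KRS}) shows
that $2\pi c_1(M)=[\omega]$, so $M$ is Fano. With $x=s-m$, the condition
$W(b)=0$ becomes
\begin{equation}\label{futaki}
\int_{-m}^{l}x\,e^{-\kappa x}\prod_{i=1}^r(p_i-q_ix)^{n_i}\,dx=0 .
\end{equation}

\medskip
Theorem \ref{general} now yields the result we set out to prove.

\begin{thm}[Dancer-Wang]\label{main}
Let $V_1=\C\PP^{m-1},V_2,\dots,V_r$ be Fano K\"ahler-Einstein manifolds with
$c_1(V_i)=p_ia_i$ as above. Let $L$ be the line bundle over their product with
$c_1(L)=-a_1+\sum_{i\geq2}q_ia_i$, and let $E$ be the corresponding rank $m$
bundle over $V_2\times\cdots\times V_r$.
\begin{enumerate}
\item[(i)] If $-mq_i=p_i$ for all $i\geq2$, then $E$ carries a family of
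non-trivial complete steady gradient K\"ahler-Ricci solitons, with $r-1$
parameters in addition to scale.
\item[(ii)] If $-mq_i>p_i$ for all $i\geq2$, then $E$ carries a one-parameter
family of non-trivial complete expanding gradient K\"ahler-Ricci solitons. They
are asymptotically conical.
\item[(iii)] If $0<-mq_i<p_i$ for all $i\geq2$, then $E$ carries a complete,
asymptotically conical, shrinking gradient K\"ahler-Ricci soliton.
\item[(iv)] Suppose that $V_r=\C\PP^{l-1}$ and $q_r=1$, and that $-mq_i<p_i$
and $lq_i<p_i$ for $1<i<r$. Let $M$ be obtained from $\PP(L\oplus\OO)$ by
collapsing $V_1$ in the zero section and $V_r$ in the section at infinity. Then
$M$ is Fano and carries a shrinking gradient K\"ahler-Ricci soliton. This is
Einstein exactly when the unique root $\kappa$ of {\rm(\ref{futaki})} is zero.
\end{enumerate}
In all cases the metric is given explicitly by {\rm(\ref{W})} and
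{\rm(\ref{metric})}, the circle acts by isometries, and $u$ is constant on each
sphere bundle. In {\rm(i)} and {\rm(ii)}, if the second normal derivative
$\kappa$ of $u$ along the zero section tends to $0$ with the other parameters
fixed, then the metrics converge to a complete K\"ahler-Einstein metric. \qed
\end{thm}

\begin{rmk}
For $r=1$, parts (i) and (ii) give Cao's solitons on $\C^m$; in (ii) one omits
the flat solution $\kappa=-1$. Part (iii) then gives the flat Gaussian soliton.
For $m=1$, $r=2$ and $V_2$ a projective space, (iii) gives the shrinking
solitons of \cite{FIK}. The proof of (ii) used only that $q_i<0$ and
$p_i+mq_i<0$. It therefore also covers the extension noted in \cite{DW} to
compact K\"ahler-Einstein factors with $p_i\leq0$ and $[\omega_i]/2\pi$
integral.
\end{rmk}

\section{\bf Bundles over Coadjoint Orbits}

Let $V=G/Q$ be a coadjoint orbit of a compact connected semisimple group, with
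an invariant complex structure. Let $\Theta$ be its invariant K\"ahler-Einstein
form with Einstein constant $1$. Let $L$ be a homogeneous Hermitian holomorphic
line bundle with unit circle bundle $G/K$, and let $\eta$ be a closed invariant
$(1,1)$-form. In our normalisation, the examples of \cite[\S 4]{DW} satisfy the
following conditions.
\begin{enumerate}
\item[(A$'$)] $\Theta=m\gamma-\epsilon\eta$, and $\eta_s>0$ for $0<s<b$.
\item[(B$'$)] The kernel of $\eta$ at the base point is the tangent space of
$H/Q$, where $H\supset Q$ is a closed connected subgroup with $H/K$ a sphere
$S^{2m-1}$.
\item[(C$'$)] Either $b=\infty$, or else $\epsilon=-1$, $b=m+l$, and $\eta_b$
satisfies the analogue of (B$'$) with a sphere $S^{2l-1}$.
\end{enumerate}
Invariant volume forms on $V$ are proportional, so they all have Ricci form
$\Theta$. Hence (A$'$) implies (A).

To pass from (B$'$) to (B) we use two standard facts. First, a closed invariant
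$2$-form on $G/Q$ is the pull-back of the Kirillov form of a coadjoint orbit;
such an orbit has connected isotropy, and its Kirillov form is K\"ahler for an
invariant complex structure \cite[Ch.~8]{Be}. Second, an ample line bundle on a
flag manifold is very ample \cite[II.8.5]{J}.

By the first fact, $\eta$ comes from a K\"ahler form on $B=G/H$. The projection
$\pi:V\to B$ is holomorphic. Indeed $\eta\geq0$, so on each real root plane
tangent to $B$ both complex structures are the quarter turn for which $\eta$ is
positive. The fibre $H/Q$ is a flag manifold of complex dimension $m-1$, and on
it $\gamma=\eta_s/s>0$. So $L^{-1}$ embeds it in a projective space. The circle
bundle $H/K$ is a sphere, so by the Gysin sequence $c_1(L)^{m-1}$ generates the
top integral cohomology of $H/Q$. The image thus has degree one. In other
words, the fibre is $\C\PP^{m-1}$ and $L$ restricts to $\OO(-1)$.

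It follows that $V=\PP(E)$, with $L$ tautological, for the homogeneous bundle
$E=(\pi_*L^{-1})^*$. An invariant Hermitian metric on $E$ induces a constant
multiple of the given metric on $L$, and we rescale to make the constant $1$.
This proves (B). The same reasoning for $(L^{-1},\eta_b)$ gives (C), and we
obtain

\begin{thm}
Under {\rm (A$'$), (B$'$)} and {\rm (C$'$)}, all conclusions of Theorem
\ref{general} hold. The resulting complete steady, expanding or shrinking
solitons are $G$-invariant, with principal orbit $G/K$. \qed
\end{thm}

\begin{rmk}
The hypothesis in \cite{DW} that the isotropy representation of $G/K$ be
multiplicity free is not needed. For steady solitons this is also covered by
\cite{Sc}, and for compact solitons without blow-downs by \cite{PS}.
\end{rmk}

\end{document}
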